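# The Exact Size of For-Each Cut Sketches for Balanced Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optimal size of a $(1\pm\varepsilon)$ for-each cut sketch for $\beta$-balanced digraphs with polynomially bounded weights is
$$\Theta\big(n\sqrt\beta/\varepsilon+n\log\log n\big)\text{ bits},$$
whenever $\varepsilon\le1/400$ and $\sqrt\beta/\varepsilon\le n$. An optimal sketch can be built in nearly linear time. The previous upper and lower bounds both lost logarithmic factors, and our upper bound is new even for undirected graphs. We also show that $\Theta(n\sqrt\beta/\varepsilon)$ arcs are necessary and sufficient if the sketch must be a reweighted subgraph.

## 1. Introduction

Digraphs have positive weights and no loops or parallel arcs; antiparallel arcs are allowed. Given a vertex set $S$, an arc is *forward* if it leaves $S$, *backward* if it enters $S$, and *cut* in either case. We write
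$$X=w(S,\bar S),\qquad \bar X=w(\bar S,S),\qquad U=X+\bar X .$$
A strongly connected digraph is *$\beta$-balanced* if $\bar X\le\beta X$ for all $S$.

A *$(1\pm\varepsilon)$ for-each cut sketch* is a random string from which, for each fixed $S$, a decoder estimates $X$ within $\varepsilon X$ with probability at least $2/3$. Its size is its worst-case length. Our upper bounds include all random seeds.

### Previous results

- Cen, Cheng, Panigrahi and Sun [2] gave sketches of $O(n\sqrt\beta\,\varepsilon^{-1}\log^3n)$ bits for polynomially bounded weights, and of $O(n\sqrt\beta\,\varepsilon^{-1}\log^{9/2}n)$ bits in nearly linear time. They proved a lower bound of $\Omega(n\sqrt{\beta/\varepsilon})$.
- Cheng, Li, Lin, Tai, Woodruff and Zhang [3] raised the lower bound to $\tilde\Omega(n\sqrt\beta/\varepsilon)$. Their proof loses a factor $\log^{3/2}(1/\varepsilon)$.
- Liu, Nguyen, Shah and Woodruff [4] recently obtained $\tilde O(n\sqrt\beta/\varepsilon)$ bits in turnstile streams by a simple technique, *product bucketing*. They keep a counter and linear sketches for each vertex–cell pair, so logarithmic factors remain.
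- For undirected graphs, the known bounds are $\tilde O(n/\varepsilon)$ and $\Omega(n/\varepsilon)$ bits [1, 5].

### New results

**Theorem 1.** Let $d\ge1$ be an integer. Every digraph with $n$ vertices, $m$ arcs and weights in $[1,W]$ has a randomized sketch of
$$O\big(nd+n\log\log(nW)\big)\text{ bits}$$
from which, for each fixed $S$, one can estimate $X$ within $\sqrt{XU}/d$ with probability at least $2/3$. It is built with $(m+n)\operatorname{polylog}(ndW)$ arithmetic operations.

With $d=\lceil\sqrt{\beta+1}/\varepsilon\rceil$, this gives a $(1\pm\varepsilon)$ estimate for each cut with $\bar X\le\beta X$, even if other cuts are unbalanced.

**Theorem 2.** Let $\beta\ge1$, $\varepsilon\le1/400$, $\sqrt\beta/\varepsilon\le n$ and $W\ge2\beta$. Any $(1\pm\varepsilon)$ for-each cut sketch for $\beta$-balanced $n$-vertex digraphs with weights in $[1,W]$ needs $\Omega(n\sqrt\beta/\varepsilon+n\log\log W)$ bits. If the sketch is a subgraph with arbitrary real weights whose cut values are the estimates, it needs $\Omega(n\sqrt\beta/\varepsilon)$ arcs.

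**Corollary.** For $\beta,\varepsilon,n$ as in Theorem 2 and every $W\ge n^2$, the optimal size is $\Theta(n\sqrt\beta/\varepsilon+n\log\log W)$ bits.

The first step towards Theorem 1 matches the lower bound on arcs.

**Theorem 3.** For every digraph and integer $d\ge1$, one can sample, with $O(n+m\log^2n)$ operations, a reweighted subgraph $H$ with the same weighted in- and out-degrees such that
$$\mathbb E|E(H)|\le8nd+1,\qquad \mathbb EX_H=X,\qquad \operatorname{Var}X_H\le X\bar X/d^2\quad\text{for every }S.$$

Subgraphs with $\tilde O(n/\varepsilon)$ edges and a stronger, spectral guarantee are known for undirected and Eulerian graphs [6, 7, 8]; see also [9] for recent work on Eulerian sparsification. That literature concerns $\beta=1$. Our claim of novelty for Theorem 3 is for general $\beta$.

### Approach and credit

Writing down the graph of Theorem 3 costs about $\log n$ bits per arc. The main work, in Section 4, is to spend only $O(1)$ bits per arc on average.

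Product bucketing comes from [4], as does the observation that it separates forward arcs from backward arcs. We also use:

- alternating cycles [6];
- cancellation of uncut edges [10];
- random star contraction [11] and forest certificates [12];
- CountSketch [13];
- randomized telescoping to remove bias [14];
- contraction and sampling by weight scale, as in [1].

The lower bound uses the Hadamard queries of [3], with a different input distribution and analysis.

## 2. Sparse subgraphs: proof of Theorem 3

**One round with parameter $K$.** Give every vertex a tail copy and a head copy, so that the arcs form a bipartite graph. Give each copy an independent uniform value $h\in[K]$. Put the arc $(u,v)$ in the *cell* $(h(u_{\rm tail}),h(v_{\rm head}))$.

In each cell, find numbers $z_e$ with $|z_e|\le w_e$ that sum to zero at every vertex copy, such that $\{e:|z_e|<w_e\}$ is a forest. To do so, start from $z=0$. While this set contains a cycle, alternately increase and decrease $z$ around it until some arc leaves the set. Dynamic trees [15] implement this in $O(\log n)$ operations per arc.

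Choose an independent uniform sign $\xi_c$ for each cell $c$. Replace $w_e$ by $w_e+\xi_cz_e$, and delete arcs of weight zero. All degrees are preserved.

Each vertex copy belongs to $K$ cells, so the forests have at most $2nK$ arcs in total. Every other arc is deleted with probability $1/2$. Thus at most $m/2+nK$ arcs remain in expectation.

Fix $S$, and let $X_c,\bar X_c$ be the forward and backward weights in cell $c$. Since
$$\sum_{(u,v)\in c}z_{uv}\big(1_S(u)-1_S(v)\big)=0,$$
the sums of $z$ over the forward and over the backward arcs of $c$ have a common value $\delta_c$. Hence $\delta_c^2\le X_c\bar X_c$.

Both $X$ and $\bar X$ change by $\delta=\sum_c\xi_c\delta_c$, which has mean zero. A forward arc and a backward arc have different tails and different heads, so they share a cell with probability $K^{-2}$. Therefore $\mathbb E\delta^2\le X\bar X/K^2$, and
$$\mathbb E[(X+\delta)(\bar X+\delta)]\le(1+K^{-2})X\bar X .$$

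**Iteration.** Run rounds with $K=2dj$, for $j=\lceil\log_2m\rceil,\dots,2,1$ in that order. The expected final number of arcs is at most
$$1+\sum_{j\ge1}2^{1-j}\cdot2ndj=1+8nd.$$
The forward weight is a martingale, and $X-\bar X$ never changes. Consequently
$$\operatorname{Var}X_H=\mathbb E[X_H\bar X_H]-X\bar X\le\big(e^{\pi^2/(24d^2)}-1\big)X\bar X\le X\bar X/d^2.\qquad\blacksquare$$

## 3. Three elementary tools

**Rounding.** For $a\ge0$, let $\operatorname{rd}(a)\in\{\lfloor a\rfloor,\lceil a\rceil\}$ be random with mean $a$. Its variance is at most $\min(a,1/4)$, and it is nonzero with probability $\min(a,1)$. All roundings are independent.

**Tables.** For any real $0<\lambda\le R$, a multiset of $r$ elements from a universe of size $R\ge2$ can be stored in
$$O\big(\lambda+\log R+r\log(2R/\lambda)\big)\tag{1}$$
bits. Split the universe into $\lceil\lambda\rceil$ nearly equal intervals, write their counts in unary, and write the offsets in binary. This is Elias–Fano coding.

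**Probes.** A *probe* is an ordered vertex pair $(u,v)$ together with a string, its *record*. Store the record at $u$ with sign $+$ and at $v$ with sign $-$. Given $S$, the decoder takes the formal signed sum of the records stored in $S$. Uncut probes cancel. If the cut probes have distinct records, the decoder learns exactly those records and the direction of each.

## 4. Sketching half of the arcs

**Lemma 4.** Let $G$ have $n$ vertices, $m\ge500n$ arcs and integer weights in $[1,Q]$. Put $\Delta=\lfloor m/n\rfloor$. Let $\Lambda\ge2$ be an integer, and suppose $\Delta,\Lambda\le Q$. In expected time $m\operatorname{polylog}(nQ)$ one can choose a set $F$ of at least $m/2$ arcs and build a sketch of expected size
$$O(m\log^2\Lambda+n\log^3Q)$$
with the following property.

Fix $S$ and a power of two $\tau$ with $\max(1,U)\le\tau\le Q$. Given $S$ and $\tau$, the decoder estimates the forward weight of $F$ within $\sqrt{X\tau}/(\Delta\Lambda)$ with probability $1-O(1/\Lambda)$. Here $X$ and $U$ refer to all of $G$.

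The plan is as follows. Each vertex predicts its side of the cut from one of a small set of centers. Few predictions are wrong, and probes retrieve the records of the mispredicted vertices. We group the centers into classes that the cut does not split, and estimate arcs inside and between classes separately.

### 4.1 Centers and the set $F$

Split every vertex into *tails*, which receive its outgoing arcs, and *heads*, which receive its incoming arcs. Give each copy at most $\Delta$ arcs, using as few copies as possible. The number $N$ of copies satisfies $N\le6n$ and $N\Delta\le4m$. For the rest of Section 4, "vertex" means copy. Let $x_v\in\{0,1\}$ indicate whether the original of $v$ lies in $S$.

Set $D=\lfloor\Delta/100\rfloor$ and $k=\lfloor D^2/5\rfloor$. Thus $D=\Theta(\Delta)$, $k=\Theta(\Delta^2)$ and $k\le\Delta^2$.

1. Each vertex marks its $D$ heaviest arcs, or all its arcs if it has fewer. If $v$ marks $D$ arcs, their other ends are its *anchors*, and $\theta_v$ is their least weight. Every unmarked arc at $v$ has weight at most $\theta_v$.
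2. Each vertex becomes a *center* independently with probability $5/D$. A vertex $v$ is *attached* if some anchor of $v$ is a center. In that case, let $\pi(v)$ be a uniformly random such anchor.
3. Let $E'$ be the set of unmarked arcs with both ends attached. View $(u,v)\in E'$ as an undirected edge $\{\pi(u),\pi(v)\}$ on the centers. Starting with $k$ empty forests, process $E'$ by decreasing weight, and put each edge in the first forest where it closes no cycle. Let $F$ consist of the arcs that fit in no forest, including those that become loops.

The expected number of arcs outside $F$ is at most
$$ND+2e^{-5}m+5kN/D<m/10.$$
By Markov's inequality, with probability at least $3/5$ we have $|F|\ge m/2$ and at most $25N/D$ centers. Repeat until both hold.

Before this conditioning, symmetry shows that a given anchor of $v$ equals $\pi(v)$ with probability at most $1/D$. After it, the probability is at most $2/D$.

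For attached $v$, put $y_v=x_{\pi(v)}$, and define
$$Z=\{v:x_v\ne y_v\},\qquad Y=\{\text{tails in }Z\text{ with }x_v=1\}\cup\{\text{heads in }Z\text{ with }x_v=0\}.$$
Then $v\in Z$ exactly when the arc between $v$ and $\pi(v)$ is cut, and $v\in Y$ exactly when that arc is forward. This arc has weight at least $\theta_v$. Writing $\theta(A)=\sum_{v\in A}\theta_v$, we obtain $\mathbb E\theta(Z)\le4U/D$ and $\mathbb E\theta(Y)\le4X/D$. So with probability $1-O(1/\Lambda)$,
$$\Delta\,\theta(Z)\le\Lambda\tau,\qquad \Delta\,\theta(Y)\le\Lambda X.\tag{2}$$
For the error analysis, fix an outcome satisfying (2). The random objects introduced below are independent of this outcome and of one another.

### 4.2 Classes and records

The *scale* of $\tau$ is $t=2\Lambda\tau/k$. The encoder prepares for all $O(\log Q)$ possible scales.

The *classes* at scale $t$ are the connected components of the centers under the edges of $F$ of weight greater than $t$. Choose one center in each class as its *leader*. The class of an attached vertex $v$ means the class of $\pi(v)$. An arc of $F$ is *internal* if its ends have the same class, and *external* otherwise. External arcs have weight at most $t$.

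**Claim 5.** At the scale of the query, $y_v=x_\ell$, where $\ell$ is the leader of the class of $v$.

*Proof.* An arc $(u,v)\in E'$ with $y_u\ne y_v$ is cut or has an end in $Z$. Such arcs therefore have total weight at most $U+\Delta\theta(Z)\le kt$.

Suppose $e=(u,v)\in F$ is such an arc. Each of the $k$ forests contains a path from $\pi(u)$ to $\pi(v)$ whose edges have weight at least $w_e$, and each path contains another such arc. Hence $w_e\le t$. So $x$ is constant on the centers of each class. $\square$

Give each vertex an independent uniform *name* of $\lceil5\log_2Q\rceil$ bits. For every attached $v$, create the probe $(v,\pi(v))$. Its record contains:

- the name of $v$, its type (tail or head), and $\theta_v$;
- for each scale, the name of its leader and the total weight $w_{\rm int}(v)$ of its internal arcs;
- the additional data specified in Sections 4.3 and 4.4.

Since $\theta_v\ge1$, the vertices of $Z$, their neighbors and their leaders at the query scale number at most $(\Delta+2)|Z|\le2Q^2$. Their names are distinct with probability $1-O(1/\Lambda)$. Assume this from now on.

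The decoder then obtains the records of exactly the vertices $v\in Z$, together with $x_v$. It also knows which of these vertices share a class.

Set $M=\Lambda^4$, and let $K$ be the least power of two with $K\ge\Delta M^2$.

### 4.3 Internal arcs

Let $\mathcal P$ be the set of (tail, head) pairs in $Z$ that have the same class. In this subsection, put $w_{uv}=0$ for $(u,v)\notin F$. The forward internal weight is
$$\sum_{v\in Y}w_{\rm int}(v)-\sum_{(u,v)\in\mathcal P}w_{uv}.\tag{3}$$
Indeed, in a class with $y=0$, an arc is forward exactly when its tail is in $Z$ and its head is not. In a class with $y=1$, the roles are reversed. Note also that each pair in $\mathcal P$ has exactly one member in $Y$.

The decoder knows the first sum. To estimate the second, put
$$\gamma_{uv}=\sqrt{\theta_u\theta_v}/M,\qquad a_{uv}=\operatorname{rd}(w_{uv}/\gamma_{uv})\in\{0,\dots,M\}.$$
Store seeds for two independent, four-wise independent hash functions on pairs of names: $g$ with values in $[K]$, and $\chi$ with values in $\{\pm1\}$. The record of a tail $u$ includes the table
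$$\{(g(u,v),\ \chi(u,v)a_{uv}):(u,v)\in F\}.$$
By (1) with $\lambda=\Delta$, these tables cost $O(m\log\Lambda+n\log Q)$ bits.

For $(u,v)\in\mathcal P$, the decoder sums the values in $u$'s table with key $g(u,v)$ and multiplies by $\chi(u,v)$. This gives
$$\hat a_{uv}=a_{uv}+\sum_{v'\ne v}\chi(u,v)\chi(u,v')\,1[g(u,v)=g(u,v')]\,a_{uv'} .$$
It estimates the second sum in (3) by $\sum_{\mathcal P}\gamma_{uv}\hat a_{uv}$.

Given the roundings, the collision terms have mean zero. They are uncorrelated, except that the term $(u,v,v')$ may correlate with $(u,v',v)$. Including the rounding error, the mean squared error is therefore at most
$$\Big(\frac14+\frac{2\Delta M^2}{K}\Big)\sum_{\mathcal P}\gamma_{uv}^2\le\frac{3\,\theta(Y)\theta(Z)}{M^2}\le\frac{3X\tau}{\Delta^2\Lambda^6}.\tag{4}$$

### 4.4 External arcs

The following is built for every scale $t$. Put
$$\sigma=t/M=O\big(\tau/(\Delta^2\Lambda^3)\big).$$
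Give each external arc the multiplicity $b_e=\operatorname{rd}(w_e/\sigma)\le M$. Let $B$ be the total multiplicity of the forward external arcs. Then $\sigma B$ is an unbiased estimate of their weight, with variance at most $\sigma X$.

The total multiplicity of the cut external arcs has mean at most $\tau/\sigma\le K^2/\Lambda$. Let $\mathcal E$ be the event that it is at most $K^2$. Then $\Pr[\mathcal E]\ge1-1/\Lambda$.

It remains to estimate $B$. Short arc identifiers cause forward and backward arcs to collide, which introduces bias. We correct this by using longer identifiers in a small random fraction of the cells.

**Cells and depths.** Give each attached vertex an independent uniform value $h(v)\in[K]$, stored in its record. The cell of $(u,v)$ is $(h(u),h(v))$. The *line* of a tail is its row of cells, and the line of a head is its column.

Let $J=\log_2K$. Using a stored seed, give the cells pairwise independent *depths* $L_c\in\{0,\dots,J\}$ with $\Pr[L_c\ge i]=2^{-i}$ for $0\le i\le J$.

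**Tables at precision $i$, for $0\le i\le J$.** Put $p_i=4^iM\Lambda$. Give each external arc an independent uniform *tag* in $[p_i]$. If $b_e>0$ and the cell of $e$ has depth at least $i$, create the entry (cell, tag, $+b_e$) at its tail and the entry (cell, tag, $-b_e$) at its head.

Let $T_v$ be the multiset of entries at $v$. Let $T_C$ be the multiset union of the $T_v$ over the attached vertices of class $C$.

- Store $T_C$ at the leader of $C$.
- Include $T_v$ in the record of $v$ if $\theta_v\le p_it$.

**Decoding.** Regard the tables as integer vectors indexed by (cell, tag). By Claim 5,
$$\sum_vx_vT_v=\sum_Cx_{{\rm leader}(C)}T_C+\sum_{v\in Z}(x_v-y_v)T_v .\tag{5}$$
In a cell of depth at least $i$, each coordinate of the left side is its forward multiplicity minus its backward multiplicity. The decoder knows every term on the right except those of
$$Z_i=\{v\in Z:\theta_v>p_it\}.$$
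The missing terms are supported on the lines of $Z_i$, and the decoder knows these lines.

Define $\phi_i(c)=0$ if $c$ lies on the line of a vertex in $Z_i$. Otherwise define
$$\phi_i(c)=\sum_{\text{tags}}\big(\text{forward multiplicity}-\text{backward multiplicity}\big)^+,$$
counting all external arcs with that cell and tag. This definition does not involve the depths. By (5), the decoder can compute $\phi_i(c)$ whenever $L_c\ge i$. Its estimate of $B$ is
$$\hat B=\sum_c\Big(\phi_0(c)+\sum_{i=1}^{L_c}2^i\big(\phi_i(c)-\phi_{i-1}(c)\big)\Big).$$

Let $B_c$ be the forward multiplicity in cell $c$, and let $\eta_i(c)=B_c-\phi_i(c)\in[0,B_c]$.

**Claim 6.** $\mathbb E\big[1_{\mathcal E}\sum_c\eta_i(c)^2\big]\le8\cdot4^{-i}X/\sigma$.

*Proof.* Fix multiplicities satisfying $\mathcal E$. Below, $e$ and $e'$ range over forward external arcs, and $e\sim e'$ means that they share a cell. Separating the cases of equal, adjacent and disjoint arcs gives
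$$\sum_{e'}b_{e'}\Pr[e\sim e']\le M+\frac{2\Delta M}{K}+1\le2M.\tag{6}$$

Call $e$ *lost* if its cell lies on a line of $Z_i$, or if a backward external arc of positive multiplicity has the same cell and tag. The deficit $\eta_i(c)$ is at most the lost multiplicity in $c$, and also at most $B_c$. Hence
$$\sum_c\eta_i(c)^2\le\sum_{e,e'}b_eb_{e'}\,1[e\sim e',\ e\text{ is lost}].$$

Call $e$ *blocked* if it has an end in $Z_i$. By (6), pairs containing a blocked arc contribute at most $4M\sum_{e\text{ blocked}}b_e$ in expectation.

For any other pair, condition on $h$ at the ends of $e$ and $e'$. None of these ends belongs to $Z_i$ or is an end of a backward arc. By (2),
$$|Z_i|\le\frac{\theta(Z)}{p_it}\le\frac{k}{2\Delta p_i}\le\frac{\Delta}{p_i}.$$
So $e$ is lost with conditional probability at most
$$\frac{|Z_i|}{K}+K^2\cdot\frac1{K^2p_i}\le\frac2{p_i}.$$
By (6), these pairs contribute at most $4MB/p_i$.

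Now average over the multiplicities. We have $\mathbb EB\le X/\sigma$. Any end of a forward arc that lies in $Z$ lies in $Y$. So the blocked arcs have total weight at most
$$|Y\cap Z_i|\,\Delta t\le\Delta\theta(Y)/p_i\le\Lambda X/p_i.$$
The resulting bound is $4M(\Lambda+1)X/(\sigma p_i)\le8\cdot4^{-i}X/\sigma$. $\square$

Telescoping gives
$$\hat B-B=-\sum_c\eta_J(c)+\sum_{i=1}^J\sum_c\big(2^i1[L_c\ge i]-1\big)\big(\eta_{i-1}(c)-\eta_i(c)\big).$$
Multiply by $1_{\mathcal E}$ and take $L^2$ norms.

There are $K^2=4^J$ cells. By Cauchy–Schwarz and Claim 6, the first term has norm $O(\sqrt{X/\sigma})$.

For fixed $i$, the factors $2^i1[L_c\ge i]-1$ are pairwise independent, have mean zero and variance at most $2^i$, and are independent of $\mathcal E$ and the $\eta$'s. By Claim 6, the $i$th term has norm $O(2^{-i/2}\sqrt{X/\sigma})$.

Summing these norms, we obtain
$$\mathbb E\big[1_{\mathcal E}(\sigma\hat B-\sigma B)^2\big]=O(\sigma X).\tag{7}$$

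The decoder returns its estimate of (3) plus $\sigma\hat B$. By (4), (7) and the variance bound for $\sigma B$, the mean squared error restricted to $\mathcal E$ is $O(X\tau/(\Delta^2\Lambda^3))$. Markov's inequality now gives the accuracy claimed in Lemma 4.

### 4.5 Size and time

It remains to bound the size of the tables in Section 4.4. We apply (1) with the following parameters.

**Class tables.** Let $\omega(C)\le t$ be the largest weight of an arc of $F$ with exactly one end in class $C$. If there is no such arc, the table is empty. The universe has size $2MK^2p_i$. Use
$$\lambda=2^{-i}\Delta^2\,\omega(C)/t .$$
Over all scales, the classes form a laminar family on the centers, so there are $O(N/D)$ distinct classes. For each one, the sum of $\lambda$ over $i$ and $t$ is geometric and equals $O(\Delta^2)$. The total is $O(m)$.

**Vertex tables.** Since the line of $v$ is known, the universe has size $2MKp_i$. Use
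$$\lambda=2^{-i}\Delta\min(\theta_v/t,\ t/\theta_v).$$
These parameters sum to $O(N\Delta)=O(m)$.

**Cost of the entries.** If $e$ has an entry in $T_C$, then $\omega(C)\ge w_e$. If it has an entry in a stored table $T_v$, then $w_e\le\theta_v\le p_it$. In both cases the entry costs
$$O\big(\log\Lambda+i+\log(t/w_e)\big)$$
bits. The arc $e$ is external only at scales $t\ge w_e$. For each such $t$ and each $i$, it has at most four stored entries, which exist with probability at most $2^{-i}\min(1,Mw_e/t)$. Its expected total cost is therefore
$$\sum_{t\ge w_e}\sum_{i\ge0}2^{-i}\min(1,Mw_e/t)\cdot O\big(\log\Lambda+i+\log(t/w_e)\big)=O(\log^2\Lambda).$$

There are $O(n\log^2Q)$ tables, each with a header of $O(\log Q)$ bits. The other record fields and the seeds also fit in $O(n\log^3Q)$ bits.

For the running time, observe that centers connected in one forest are connected in all earlier forests. So the forests can be built by union–find and binary search. Everything else takes $O(\log^2Q)$ passes over the arcs, with sorting. This proves Lemma 4. $\blacksquare$

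## 5. Proof of Theorem 1

### 5.1 Small integer weights

**Lemma 7.** Let $d\ge2$ and $Q=128d^5$. A digraph with $n$ vertices, at most $nd$ arcs and integer weights in $[1,Q]$ has a sketch of expected size $O(nd)$ with the following property. Given a fixed $S$ and a power of two $\tau\in[\max(1,U),Q]$, it estimates $X$ within $\sqrt{X\tau}/d$ with probability at least $0.99$.

*Proof.* Apply Lemma 4 repeatedly, deleting $F$ each time, while at least $500n$ arcs remain. Deleting arcs cannot increase $X$ or $U$.

At stage $j=0,1,\dots$, let $m_j$ be the number of remaining arcs and put $\rho_j=nd/m_j$. Then $\rho_0\ge1$ and $\rho_{j+1}\ge2\rho_j$. Use $\Lambda_j=\lceil C\rho_j^2\rceil$ for a large constant $C$, enlarging $Q$ by a constant factor if necessary.

We have $\Delta_j\Lambda_j\ge Cd\rho_j/2$. So the errors sum to at most $\sqrt{X\tau}/d$, and the failure probabilities sum to at most $1/200$. There are $O(\log d)$ stages. Their size bounds sum to
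$$O\Big(\sum_j\frac{nd}{\rho_j}\log^2(2\rho_j)+n\log^4d\Big)=O(nd).$$

Store each of the last $O(n)$ arcs as a probe whose record is its weight and a uniform tag in $[100Q^2]$. This costs $O(n\log d)$ bits. At most $Q$ of these probes are cut, so their forward weight is recovered exactly with probability at least $1-1/200$. $\blacksquare$

### 5.2 A rough estimate of $U$

Apply Theorem 3 with parameter $20$ to get a graph $H_0$ with $O(n)$ arcs in expectation. By Chebyshev's inequality, $U_{H_0}\in[U/2,3U/2]$ with probability at least $0.99$.

Give each arc of $H_0$ an independent exponential variable $E_e$ of mean one, a *level* $\ell_e=\lceil\log_2(w_e/E_e)\rceil$, and a uniform label in $\mathbb F_2^7$. If $2^{\ell_e}\in[1/10,300n^2W]$, store the level and label at both ends. This takes $O(n+n\log\log(nW))$ bits in expectation.

For each level, the decoder adds the labels stored in $S$. Uncut arcs cancel. If all sums vanish, it answers $X=0$; in particular, it is always correct when $U=0$. Otherwise it sets $\hat U=2^{\ell+5}$, where $\ell$ is the highest level with a nonzero sum.

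Suppose $U>0$, so that $1\le U\le n^2W$. The maximum of $w_e/E_e$ over the cut arcs is distributed as $U_{H_0}/E$, where $E$ is exponential of mean one. With probability at least $0.98$ we have $E\in[0.01,5]$. The highest level $\ell$ of a cut arc then satisfies $2^\ell\in[U/10,300U]$, so that level is stored. Its labels have nonzero sum with probability $127/128$. Thus, with probability at least $0.96$,
$$2U\le\hat U\le10^4U.\tag{8}$$

### 5.3 Reducing the weights

We may assume that $d\ge2$ is a power of two. It suffices to achieve error $O(\sqrt{XU}/d)$, since we can then multiply $d$ by a constant.

Independently apply Theorem 3 with parameter $20d$ to obtain $H$. By Chebyshev's and Markov's inequalities, with probability at least $0.98$,
$$|X_H-X|\le\frac{\sqrt{X\bar X}}{2d},\qquad U_H\le2U,\qquad X_H\le100X.\tag{9}$$
The second inequality follows from the first, because $U_H-U=2(X_H-X)$.

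For an integer $s$, let $\Pi_s$ be the partition into connected components of the arcs of $H$ heavier than $d^{3s+3}$, ignoring directions. Put $\mu_s=d^{3s-2}$. For each $s\ge0$ with $d^{3s}\le10^4n^2W$, form a digraph $G_s$ as follows.

1. Give each arc between different parts of $\Pi_s$ the weight $\operatorname{rd}(w_e/\mu_s)$, and delete it if this is zero.
2. Contract the parts, merge parallel arcs by adding weights, and delete isolated parts.
3. Cap all weights at $Q=128d^5$.

Let $G^*$ be the disjoint union of the $G_s$.

**Size.** An arc of $H$ can contribute to $G_s$ only if $w_e\le d^{3s+3}$. Call such an arc *major* for $s$ if $w_e>d^{3s-3}$, and *minor* otherwise.

An arc is major for at most two values of $s$. Its probabilities of surviving as a minor arc sum to at most $2/d$. So the expected number of surviving minor arcs over all $s$ is $O(n)$.

A surviving major arc joins two parts of $\Pi_s$ inside one part of $\Pi_{s-2}$. At most $2(|\Pi_s|-|\Pi_{s-2}|)$ parts are incident to such arcs, and these numbers sum to at most $4n$.

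Thus $G^*$ has $O(n)$ vertices and $O(nd)$ arcs in expectation. Add $\lceil|E(G^*)|/d\rceil$ isolated vertices and apply Lemma 7, at an expected cost of $O(nd)$ bits.

For each vertex of each $G_s$, also store $s$ and one original vertex representing its part. Number the vertices of $G^*$ in order of their representatives, and write the count for each representative in unary. This costs $O(n+n\log\log(nW))$ bits in expectation.

**Decoding.** Assume (8) and (9). Choose $s$ with $d^{3s}\le\hat U<d^{3s+3}$. Since $U_H\le\hat U$, the set $S$ is a union of parts of $\Pi_s$. Query $G^*$ with the set of vertices of $G_s$ whose representatives lie in $S$, and with the power of two
$$\tau=128\hat U/\mu_s\le Q.$$
Return $\mu_s$ times the answer.

Let $X^*$ and $U^*$ be the values of this query before capping. We have $\mathbb EU^*\le\tau/128$. Also, $\mu_sX^*$ has mean $X_H$ and variance at most $\mu_sX_H\le\hat UX_H/d^2$. So with probability at least $0.97$,
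$$U^*\le\tau,\qquad \mu_sX^*\le100X_H,\qquad|\mu_sX^*-X_H|\le10\sqrt{\hat UX_H}/d .$$
In that case capping changes no cut arc. With probability at least $0.99$, Lemma 7 adds an error of at most $\mu_s\sqrt{X^*\tau}/d=O(\sqrt{XU}/d)$.

The total error is therefore $O(\sqrt{XU}/d)$ with probability at least $0.9$. The expected size and time are as stated in Theorem 1. Abort if either exceeds $100$ times its bound. This makes both bounds worst-case and leaves success probability above $2/3$. $\blacksquare$

## 6. Lower bounds: proof of Theorem 2

**The instances.** Let $b$ be the largest power of two with $b\le1/(400\varepsilon)$, and let $p=b\lfloor\sqrt\beta\rfloor$. Then $p=\Theta(\sqrt\beta/\varepsilon)$ and $p\le n/400$.

Take $\lfloor(n-1)/(2p)\rfloor$ disjoint gadgets, each with two sides $L,R$ of size $p$. For each $(u,v)\in L\times R$, choose an independent uniform sign $\xi_{uv}$ and put $\omega_{uv}=(3+\xi_{uv})/2$. Add the arc $u\to v$ with weight $\beta\omega_{uv}$, and the arc $v\to u$ with weight $\omega_{uv}$. Join a root, by antiparallel unit arcs, to one vertex of each gadget and to each leftover vertex.

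The digraph is $\beta$-balanced and has weights in $[1,2\beta]$. The number of signs is $T=\Theta(n\sqrt\beta/\varepsilon)$.

**The queries.** Partition each side into blocks of size $b$. Fix a block on each side of one gadget, and let $A\subseteq L$ and $B\subseteq R$ be subsets of these blocks. For $S=A\cup(R\setminus B)$,
$$X(S)=\beta\,\omega(A,B)+\omega(L\setminus A,R\setminus B)+\rho\le5\beta b^2,$$
where $\rho\in\{0,1\}$ accounts for the arc to the root. Expanding the second term gives
$$X(S)=(\beta+1)\,\omega(A,B)+f_1(A)+f_2(B)$$
for some functions $f_1,f_2$.

Let $\alpha,\gamma$ be rows of a $b\times b$ Hadamard matrix, indexed by the two blocks. Let $A^\pm$ and $B^\pm$ be their positive and negative supports. In the alternating sum of the four corresponding cut values, $f_1$ and $f_2$ cancel, leaving $(\beta+1)\alpha^{\mathsf T}\omega\gamma$. Four $(1\pm\varepsilon)$ estimates therefore determine
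$$\zeta=\alpha^{\mathsf T}\xi\gamma/b$$
within $40\varepsilon b\le1/10$.

Over all gadgets, block pairs and row pairs, these coefficients form a vector $(\zeta_1,\dots,\zeta_T)$ that is an orthogonal transform of $\xi$. Each has $\mathbb E\zeta_j^2=1$ and $\mathbb E\zeta_j^4\le3$. Hölder's inequality gives $\mathbb E|\zeta_j|\ge1/\sqrt3$.

**Counting bits.** Take medians over a constant number of independent sketches. For every fixed input, each estimate $\hat\zeta_j$ is then within $1/10$ of $\zeta_j$ with probability at least $0.99$. Let $\Phi_j\in\{\pm1\}$ be its sign.

When the estimate is accurate, $\zeta_j\Phi_j\ge|\zeta_j|-1/5$. In all cases $\zeta_j\Phi_j\ge-|\zeta_j|$. Hence
$$\mathbb E\langle\zeta,\Phi\rangle\ge(0.98/\sqrt3-0.2)\,T\ge T/3.$$
Fix all coins of the encoders and decoders so that this still holds. Suppose $\Phi$ then takes $\mathcal N$ possible values.

For a fixed sign vector $\varphi$, orthogonality implies that $\langle\zeta,\varphi\rangle$ is a Rademacher sum whose squared coefficients total $T$. The standard subgaussian maximal inequality gives
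$$T/3\le\sqrt{2T\ln\mathcal N},\qquad\text{so}\qquad\ln\mathcal N\ge T/18.\tag{10}$$
The sketches determine $\Phi$, so the sketch size is $\Omega(T)$ bits.

**Counting arcs.** Suppose instead that the sketches are reweighted subgraphs, with at most $r\le T$ arcs in all the copies together. The instance has $O(T)$ arcs, so there are $(O(T/r))^r$ choices of supports.

For fixed supports, $\Phi$ is determined by the signs of $O(T)$ affine functions of the weights. These are the comparisons that select the medians, and the possible expressions for each $\hat\zeta_j$. By the standard bound for hyperplane arrangements, they have $(O(T/r))^r$ sign patterns. Thus $\ln\mathcal N=O(r\log(2T/r))$, and (10) forces $r=\Omega(T)$.

**The weight term.** Take a bidirected star whose $n-1$ edge weights are independent and uniform in $\{1,4,\dots,4^{q-1}\}$, where $q=1+\lfloor\log_4W\rfloor$. Querying a leaf identifies its weight with probability at least $2/3$. By independence and Fano's inequality, the sketch has entropy at least
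$$(n-1)\big(\tfrac23\log_2q-1\big).$$
This is $\Omega(n\log\log W)$ once $W$ exceeds an absolute constant. For smaller $W$, that term is absorbed by $\Omega(T)$. The larger of the two lower bounds is at least half their sum. $\blacksquare$
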